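\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Affine deformations of covers]{Affine deformations of covers and the
ramified Brill-Noether theorem for pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of Osserman's theorem that separable maps
from a general pointed curve to the projective line, with prescribed tame or
wild ramification, move in the expected dimension. Deleting an unramified
fiber of a cover does not change its deformations, and on the affine curve
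that remains, the ramification conditions are linear. Hence the space of all
covers is smooth, and its dimension is read off from the Riemann-Hurwitz
formula. We also recover Osserman's description of the first-order
deformations of an arbitrary map of curves.
\end{abstract}
\maketitle

\section{Introduction}

Over the complex numbers, one can find the dimension of the space of pencils
with given ramification on a general pointed curve by Riemann's method: count
the branch points, and subtract the number of moduli of the source (see
\cite[\S 2.1]{k-t} for a recent account). The answer is also the case $r=1$ of
a theorem of Eisenbud and Harris \cite[Thm.~4.5]{e-h}. In positive
characteristic, wild covers can move while their branch points stand still,
and degeneration arguments run into inseparable maps. Osserman \cite{os1}
showed that the answer is nevertheless the same for separable maps. Our
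purpose is to give a simpler proof of this fact.

Osserman begins with the following description of first-order deformations.
Here and below, $C$ and $D$ are smooth, projective, geometrically connected
curves over a field $k$ of any characteristic, and $P_1,\dots,P_n$ are
distinct $k$-points of $C$.

\begin{thm}[{\cite[Thm.~1.1]{os1}}]\label{first-order}
Let $f:C\to D$ have degree $d>0$, and ramification index at least $e_i\geq 0$
at $P_i$. Put
\[\textstyle T=T_C(-\sum_i P_i),\qquad L=f^*T_D(-\sum_i e_iP_i).\]
Let $\delta_i=1$ if the index at $P_i$ equals $e_i$ and is nonzero in $k$, and
let $\delta_i=0$ otherwise. Consider the first-order deformations which, for
each $i$ with $e_i>0$, keep both the point $f(P_i)$ and the ramification
condition at $P_i$.
\begin{enumerate}
\item[(i)] If $f$ and the $P_i$ vary while $C$ is fixed, they form the space
\[\textstyle H^0(C,L(\sum_i\delta_iP_i))\oplus k^{\sum_i(1-\delta_i)}.\]
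\item[(ii)] If $C$ varies as well, they form the space $\HH^1(C,T\to L)$. For
separable $f$, its dimension is $d(2-2g_D)-(2-2g_C)-\sum_i(e_i-1)$.
\end{enumerate}
\end{thm}

He uses it to prove the Brill-Noether theorem which is our main subject. As
this is a statement about dimensions, nothing is lost by taking $k$
algebraically closed. As in \cite{os1}, the space in question is allowed to
be empty.

\begin{thm}[{\cite[Thm.~1.2]{os1}}]\label{bn}
Let $d,e_1,\dots,e_n$ be positive integers, and let $(C,P_1,\dots,P_n)$ be a
general $n$-pointed curve of genus $g$. Consider the separable maps
$C\to\PP^1$ of degree $d$ having ramification index at least $e_i$ at each
$P_i$. Modulo $\Aut(\PP^1)$, they form a space of pure dimension
\[\textstyle 2d-2-g-\sum_i(e_i-1).\]
\end{thm}

The proof in \cite{os1} lets the pointed curve vary, and traps the dimension
of the resulting space of covers between two bounds. The lower bound comes
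from Schubert conditions in a Grassmannian bundle over the relative Picard
scheme, and the upper bound from Theorem \ref{first-order}; the cases $g=0$,
$g=1$ and $g\geq 2$ are treated in turn. We know of no other proof of the
full statement. The fundamental group argument of \cite[\S 3]{os2} is for tame
maps in genus $0$, and the degeneration argument of \cite{os3}, which applies
to series of any rank, allows only two marked points.

We instead show directly that the space of covers is smooth. After removing
one unramified fiber, we may regard $f$ as an element of the coordinate ring
$R$ of an affine curve. The pointed affine curve has no nontrivial
infinitesimal deformations, so only the function $f$ moves, and the
ramification conditions say that it stays in a \emph{linear subspace}
$B\subset R$. Thus there are no obstructions, and the tangent space is the
quotient of $B$ by an explicit ideal of $R$. This one observation replaces
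both bounds. It uses no Schubert cycles, no hypercohomology and no part of
Theorem \ref{first-order}, and it does not distinguish cases according to the
genus or to tameness.

The tools are standard. That a cover deforms only where it fails to be
\'etale is a familiar principle, versions of which appear in work of Harbater
\cite{ha}, Vakil \cite{va}, and Bertin and M\'ezard \cite{b-m}. Our quotient
of $B$ is a pointed form of the Jacobian algebra from the theory of unfoldings
of functions. The smoothness of the space of pencils on a varying complex
curve, with no ramification imposed, is due to Arbarello and Cornalba; see
\cite[Ch.~XXI]{a-c-g}. In our setting smoothness can also be extracted from
\cite[\S 3]{os1}, once the two bounds there are known to agree. What we
contribute is the direct route to it.

The proof of Theorem \ref{bn} consists of Lemma \ref{trivial}, Proposition
\ref{key}, and a count of fiber dimensions in Section \ref{s-bn}. For
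completeness we also prove Theorem \ref{first-order} in full. That argument is
a shortened form of Osserman's, with the action of vector fields taking the
place of Taylor expansions.

\section{Deformation Theory}

Let $X\to S$ be smooth of relative dimension one, with a section $P$. A
morphism $X\to D$ is \emph{ramified to order at least $e$} along $P$ if its
restriction to the divisor $eP$ factors through $S$.

Throughout, $A$ and $A'$ denote local Artin $k$-algebras with residue field
$k$. Suppose that $f:C\to D$ is ramified to order at least $e_i$ at $P_i$. A
\emph{deformation} of $(C,\{P_i\},f)$ over $A$ consists of a smooth $A$-scheme
with closed fiber $C$, sections $\tilde P_i$ through the $P_i$, and a morphism
to $D$ which extends $f$ and is ramified to order at least $e_i$ along
$\tilde P_i$. Isomorphisms must respect these data and be the identity on the
closed fiber. Note that we allow the images of the marked points to move. The
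same definition applies with $C$ replaced by an open subset.

We first recall why pointed affine curves are rigid.

\begin{lem}\label{trivial}
Let $U_A$ be a smooth $A$-scheme with affine closed fiber $U$, and let
$\tilde P_i$ be sections through finitely many distinct points $P_i$ of $U$.
There is an $A$-isomorphism $U_A\cong U\times\Spec A$ which is the identity on
$U$ and makes every $\tilde P_i$ constant.
\end{lem}

\begin{proof}
The identity of $U$ and the constant maps $\tilde P_i\to P_i$ agree on the
scheme-theoretic intersections $U\cap\tilde P_i=P_i$. They therefore define a
map to $U$ from the closed subscheme $U\cup\bigcup_i\tilde P_i$ of $U_A$. This
subscheme has nilpotent ideal, $U_A$ is affine because $U$ is, and $U$ is
smooth over $k$, so the map extends to $U_A\to U$. The induced map
$U_A\to U\times\Spec A$ of flat $A$-schemes is an isomorphism on closed
fibers, hence an isomorphism.
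\end{proof}

We will also use the unique lifting of \'etale morphisms
\cite[18.1.2]{ega}: if $Y_0\subset Y$ is defined by a nilpotent ideal, then
restriction to $Y_0$ is an equivalence from \'etale $Y$-schemes to \'etale
$Y_0$-schemes. The following is the heart of the matter.

\begin{prop}\label{key}
Let $k$ be algebraically closed, let $C$ have genus $g$, and let $f:C\to\PP^1$
be separable of degree $d$, ramified to order at least $e_i\geq 1$ at $P_i$.
Then every deformation of $(C,\{P_i\},f)$ over $A$ lifts along every
surjection $A'\to A$, and the space of first-order deformations has dimension
\[\textstyle N:=2d+2g-2+n-\sum_i(e_i-1).\]
\end{prop}

\begin{proof}
Since $f$ is separable, we can choose the coordinate on $\PP^1$ so that
$\infty$ is neither a branch point nor one of the $f(P_i)$. Then $C$ is
covered by $U=f^{-1}(\Aff^1)=\Spec R$, which contains all the $P_i$, and the
open set $V$ on which $f$ is \'etale.

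Deformations on $C$ are the same as deformations on $U$. Indeed, over any open
subset of $V$, the map to $\PP^1_A$ given by a deformation is \'etale, so
(disregarding sections) it is uniquely isomorphic to the constant deformation
of $f$. A deformation on $U$ thus glues along $U\cap V$ to $V\times\Spec A$,
and up to unique isomorphism this is its only extension to $C$.

By Lemma \ref{trivial}, every deformation on $U$ is isomorphic to one on
$\Spec(R\otimes_k A)$ with constant sections. Its map is then just a function
$F\in R\otimes_k A$ reducing to $f\in R$. Let $\m_i\subset R$ be the ideal of
$P_i$, and set
\[ B=\ker\Bigl(R\longrightarrow\bigoplus_i R/(k+\m_i^{e_i})\Bigr). \]
The ramification conditions say that the image of $F$ in each
$(R/\m_i^{e_i})\otimes_k A$ lies in $A$, that is, that $F\in B\otimes_k A$.
Since $B\otimes_k A'\to B\otimes_k A$ is surjective, deformations lift.

For $A=k[\epsilon]$ with $\epsilon^2=0$, we have $F=f+\epsilon h$ with
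$h\in B$. The possible changes of trivialization are the automorphisms
$1+\epsilon\xi$ of $R[\epsilon]$, where $\xi$ is a vector field on $U$
vanishing at the $P_i$. Such a change replaces $h$ by $h+\xi(f)$. The space of
first-order deformations is therefore $B/J$, where $J\subset B$ consists of
the functions $\xi(f)$; this identification is linear because the construction
is functorial in $A$. Now $J$ is the ideal in $R$ of the divisor
$\operatorname{div}(df|_U)+\sum_iP_i$. The form $df$ has $d$ double poles
outside $U$, and hence $2d+2g-2$ zeros in $U$, counted with multiplicity. Thus
\[\textstyle \dim R/J=2d+2g-2+n,\qquad \dim R/B=\sum_i(e_i-1),\]
the second equality by the Chinese remainder theorem. Subtracting gives
$\dim B/J=N$.
\end{proof}

\begin{rem}
One sees from $B/J$ why wild ramification does no harm. It is a direct sum of
local terms. At a point with local parameter $s$ where $df$ vanishes to order
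$\mu$, the local term has basis $1,s,\dots,s^{\mu-1}$ if the point is
unmarked, and $1,s^{e_i},\dots,s^{\mu}$ if the point is $P_i$. When $P_i$ is
tame of index exactly $e_i$, only the constant remains, and it moves the
branch point. At a wild point there are further parameters, but the sum of all
the $\mu$ is $2d+2g-2$ regardless.
\end{rem}

We now allow an arbitrary field, an arbitrary target and inseparable maps. The
rest of this section is not needed for Theorem \ref{bn}.

\begin{proof}[Proof of Theorem \ref{first-order}]
The requirement at $P_i$ is that the deformed map send the divisor
$e_i\tilde P_i$ to the $k$-point $f(P_i)$; this is vacuous when $e_i=0$. For
$W\subset C$ open, the extensions of $f$ to $W\times\Spec k[\epsilon]$ are
given on functions by $f^*+\epsilon v$, with $v\in\Gamma(W,f^*T_D)$. If the
sections are constant, the requirement says that $v\in\Gamma(W,L)$. For a
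vector field $\xi$ on $W$, the automorphism $1+\epsilon\xi$ displaces the
constant section at $P_i$ by $\xi(P_i)$, and precomposing with it replaces $v$
by $v+df(\xi)$.

For (i), choose a generator $\xi_i$ of $T_C$ near $P_i$. We must describe the
tuples $(v,x_1,\dots,x_n)$, where $v\in H^0(C,f^*T_D)$ and $P_i$ is displaced
by $x_i\xi_i(P_i)$, $x_i\in k$. By the above, the requirement is that
$v+x_i\,df(\xi_i)$ vanish to order at least $e_i$ at $P_i$. If $\delta_i=1$,
then $df$ vanishes to order exactly $e_i-1$, so this says that $v$ vanishes to
order at least $e_i-1$ and determines $x_i$. If $\delta_i=0$, then $df$
vanishes to order at least $e_i$, so it says that $v$ does too and leaves
$x_i$ free. This proves (i).

For (ii), cover $C$ by two affine open sets $U_1,U_2$, and apply Lemma
\ref{trivial} to each. A deformation is then given by a gluing vector field
$\xi\in\Gamma(U_1\cap U_2,T)$ and sections $v_j\in\Gamma(U_j,L)$ with
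$v_1-v_2=df(\xi)$. Changing the trivializations by $\eta_j\in\Gamma(U_j,T)$
adds $(\eta_1-\eta_2,df(\eta_1),df(\eta_2))$ to $(\xi,v_1,v_2)$. These are the
\v{C}ech cocycles and coboundaries for $\HH^1(C,T\to L)$. If $f$ is separable,
then $df:T\to L$ is an injection of line bundles, so this space is
$H^0(C,L/T)$. Its dimension is $\deg L-\deg T$, which is the stated number.
\end{proof}

\section{Brill-Noether Theory}\label{s-bn}

It remains to subtract the number of moduli of the source. We use two standard
existence results. First, for $n>2g+2$, smooth $n$-pointed curves of genus $g$
have no nontrivial automorphisms,\footnote{If $\sigma$ moves a point $Q$, take
a nonconstant $h\in H^0(C,\mathcal{O}((g+1)Q))$. Then $h-h\circ\sigma$ is
nonzero, has at most $2g+2$ poles, and vanishes at every fixed point of
$\sigma$.} and have a fine moduli space $M_{g,n}$, which is an irreducible
variety of dimension $3g-3+n$ \cite{d-m,kn}. Second, the morphisms of degree
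$d$ from the fibers of a smooth projective family of curves to $\PP^1$ are
represented by a scheme of finite type over the base \cite[\S 4]{gr}.

\begin{proof}[Proof of Theorem \ref{bn}]
An additional marked point with $e_i=1$ changes neither the space of maps nor
the asserted dimension, so we may assume that $n>2g+2$. In the scheme of
degree $d$ morphisms from the universal curve over $M_{g,n}$ to $\PP^1$,
separability is an open condition. Ramification to order at least $e_i$ along
$P_i$ is a closed condition, being the equality of the two maps $f$ and
$f(P_i)$ on the finite flat scheme $e_iP_i$. Let $H\to M_{g,n}$ be the
subscheme defined by these conditions.

The $A$-valued points of $H$ supported at a closed point $(C,\{P_i\},f)$ are
the isomorphism classes of its deformations over $A$. By Proposition \ref{key}
and the infinitesimal lifting criterion for smoothness, $H$ is smooth of pure
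dimension $N$. Apply the theorem on dimensions of general fibers to each of
the finitely many components of $H$. We find that over a dense open subset of
$M_{g,n}$, every fiber of $H$ is empty or of pure dimension
\[\textstyle N-(3g-3+n)=2d+1-g-\sum_i(e_i-1).\]
A map to $\PP^1$ is a base-point-free pencil together with a basis up to a
common scalar, so this fiber is an $\Aut(\PP^1)$-torsor over the space in the
theorem. Subtracting $\dim\Aut(\PP^1)=3$ finishes the proof.
\end{proof}

The same description shows that the images of the marked points can be moved
freely; compare the corollary in \cite[\S 3]{os1}.

\begin{cor}
The morphism $H\to(\PP^1)^n$ given by the $f(P_i)$ is smooth of relative
dimension $2d+2g-2-\sum_i(e_i-1)$.
\end{cor}

\begin{proof}
Source and target are smooth, and the differential is the map $B/J\to k^n$,
$h\mapsto(h(P_i))_i$. It is surjective by the Chinese remainder theorem.
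\end{proof}

\begin{thebibliography}{99}

\bibitem{a-c-g}
E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic
curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{b-m}
J.~Bertin and A.~M\'ezard, \emph{D\'eformations formelles des rev\^etements
sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math. \textbf{141}
(2000), 195--238.

\bibitem{d-m}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of
given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{e-h}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent.
Math. \textbf{85} (1986), 337--371.

\bibitem{gr}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence
en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire
Bourbaki, Exp.~221 (1961).

\bibitem{ega}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie
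alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{ha}
D.~Harbater, \emph{Deformation theory and the tame fundamental group}, Trans.
Amer. Math. Soc. \textbf{262} (1980), 399--415.

\bibitem{kn}
F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II
and III}, Math. Scand. \textbf{52} (1983), 161--212.

\bibitem{k-t}
A.~L.~Knutsen and S.~Torelli, \emph{Brill-Noether loci of pencils with
prescribed ramification on moduli of curves and on Severi varieties on $K3$
surfaces}, Forum Math. Sigma \textbf{14} (2026), e14.

\bibitem{os1}
B.~Osserman, \emph{Deformations of covers, Brill-Noether theory, and wild
ramification}, Math. Res. Lett. \textbf{12} (2005); arXiv:math/0412004.

\bibitem{os2}
B.~Osserman, \emph{Self maps of $\PP^1$ with prescribed ramification in
characteristic $p$}, arXiv:math/0407445.

\bibitem{os3}
B.~Osserman, \emph{A simple characteristic-free proof of the Brill-Noether
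theorem}, arXiv:1108.4967.

\bibitem{va}
R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in
projective space}, J. Reine Angew. Math. \textbf{529} (2000), 101--153.

\end{thebibliography}
\end{document}
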